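\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\fs}{f^*_\infty}
\newcommand{\fo}{f^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\var}{var}

\begin{document}
\begin{center}
{\bf\LARGE Optimal Commitments under Partial Reputation}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A leader commits to a mixed strategy, and a follower best responds to $N$ samples of it. Muthukumar and Sahai showed that if the Stackelberg best-response region is full-dimensional, the leader need only lose $O(N^{-p})$ relative to her Stackelberg payoff, for any $p<1/2$. We study the optimal loss. For every game, we identify the limit of the leader's optimal payoff and give finite-sample bounds that are worst-case optimal in all their parameters. When each Stackelberg commitment has a unique leader-preferred best response, we prove a trichotomy: the loss tends to a positive constant, is exponentially small, or is asymptotic to a constant times $(\log N/N)^{1-2^{-r}}$ for an efficiently computable integer $r\ge1$. Every $r$ occurs. For almost every game with a mixed Stackelberg commitment, we give the optimal payoff and commitment in closed form up to $O(N^{-1/2-c})$. Finally, we show that the optimal payoff is NP-hard to approximate within any nontrivial constant.
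\end{abstract}

\section{Introduction}

Consider a defender who randomizes her patrols, and an attacker who watches for $N$ days before acting. If the attacker knew the patrol distribution, the defender (the ``leader'') would choose the Stackelberg commitment. That commitment typically leaves the attacker (the ``follower'') indifferent between several responses, so the slightest sampling error can tip him toward one that hurts her. She can protect herself by moving away from the point of indifference, but this also costs payoff.

How far should she move, and in which direction? How much must she lose? Does the loss even vanish as $N$ grows? And can she compute a nearly optimal commitment efficiently? We address these questions in the model of Muthukumar and Sahai~\cite{MS19}.

\subsection{Related work}

The closest work is~\cite{MS19}. Its main construction applies to $m\times n$ games with a full-dimensional Stackelberg best-response region. Once $N$ is large compared with $m$, it loses $\widetilde O((m/N)^p)$ plus a stretched-exponential term, for any $p<1/2$. The same paper bounds the possible gain over the Stackelberg payoff by $Cn\sqrt{m/N}$, and notes that the existence of a polynomial-time approximation scheme was unclear. Its negative result concerns the Stackelberg commitment itself, and gives no lower bound on the loss of the best commitment.

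Earlier, An et al.~\cite{An12} gave algorithms for security games with limited surveillance. Blum, Haghtalab and Procaccia~\cite{BHP14} bounded the possible gain in zero-sum security games by $N^{-1/2}$ up to logarithmic factors. More recently, Karabag et al.~\cite{Kar23} bounded the loss of a fixed strategy in terms of its stochasticity, and gave a game in which a loss of $\eps$ requires order $\eps^{-2}$ observations.

Gan et al.~\cite{Gan23} study followers whose errors are adversarial. Our margin is a facewise version of their inducibility gap, and mixing with a strategy that strictly induces the desired response is a standard device in that literature. Combining their results with concentration, or tuning $p$ with $N$ in~\cite{MS19}, already gives an upper bound of order $\sqrt{\log N/N}$ in nondegenerate games. Our main concern is with the converses.

Von Stengel and Zamir~\cite{vSZ10} showed that the optimistic and pessimistic commitment values agree generically. Bulinski, White and Nguyen~\cite{BWN26} showed that a generic Stackelberg commitment is unique, and is either pure or unstable. We compute the cost of that instability. Our exponents come from a procedure modeled on facial reduction~\cite{BW81}, and parallel Sturm's error bounds for linear matrix inequalities~\cite{Stu00}.

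\subsection{Our contributions}

We first remove the full-dimensionality hypothesis. Theorem~\ref{thm:all} identifies the limit of the optimal payoff in every game, and so characterizes when the Stackelberg payoff can be approached. It also bounds the loss and the gain for every $N$, with $\min\{m,\log n\}$ in the role of dimension. Theorem~\ref{thm:minimax} shows that both bounds are optimal up to absolute constants.

Next, we find the exact asymptotics for individual games. Theorem~\ref{thm:rates} gives the exponent and the leading constant whenever the leader's preferred best response at each Stackelberg commitment is unique. An example shows that this list of rates fails without that condition. Theorem~\ref{thm:generic} gives a closed form for almost every game with a mixed Stackelberg commitment. Finally, Theorem~\ref{thm:hard} rules out a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

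\section{Problem statement}

\subsection{Preliminaries}

The leader and follower have payoff matrices $A,B\in[0,1]^{m\times n}$ with columns $\ba_j,\bb_j$, where $m,n\ge2$. The leader chooses from the probability simplex $\Delta$ on $[m]$, and $\Delta_T$ is the face supported on $T\subseteq[m]$. Response $j$ is optimal for the follower on the polytope
\[
P_j:=\{x\in\Delta:\ip{x}{\bb_j-\bb_k}\ge0\text{ for all }k\}.
\]
Let $j^*(x)$ be the best response to $x$ that is best for the leader, with remaining ties going to the smallest index. Put $f_\infty(x):=\ip{x}{\ba_{j^*(x)}}$ and $\fs:=\max_x f_\infty(x)$. The maximizers are the \emph{Stackelberg commitments}, and one can be found by linear programming~\cite{CS06}.

When a response $j$ is fixed, we write $\bc_k:=\bb_j-\bb_k$ and
\[
s_k(x):=\ip{x}{\bc_k},\qquad v_k(x):=\sum_i x_ic_{k,i}^2,\qquad \sigma_k(x)^2:=v_k(x)-s_k(x)^2,\qquad g(x):=\fs-\ip{x}{\ba_j}.
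\]
Logarithms are natural, $\Pb$ is the standard normal upper tail, and $D:=\log\min\{n,2^m\}$. The positive constants $c,C$ may change from line to line.

\subsection{Finitely observed commitments}

The follower sees the empirical distribution $\Xh$ of $N$ independent samples from $x$ and plays $j^*(\Xh)$. As in~\cite{MS19}, we define
\[
f_N(x):=\EE\ip{x}{\ba_{j^*(\Xh)}},\qquad f_N^*:=\max_{x\in\Delta}f_N(x).
\]
We call $\fs-f_N^*$ the \emph{loss}. It can be negative.

Several of our examples are \emph{acceptance games}. Given $\ba\in[0,1]^m$ and $\bc_2,\dots,\bc_n\in[-\frac12,\frac12]^m$, set $\ba_1=\ba$ and $\bb_1=\frac12\mathbf 1$, and set $\ba_k=0$ and $\bb_k=\bb_1-\bc_k$ for $k\ge2$. Then
\[
f_N(x)=\ip{x}{\ba}\Pr[\Xh\in P_1].
\]
Any polytope in $\Delta$ can serve as $P_1$, after homogenizing and rescaling its inequalities.

\section{Main Results}

\subsection{Robust commitments in an arbitrary game}

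We begin with a game in which the limit of $f_N^*$ is neither of the usual commitment values.

\begin{example}
Take the acceptance game with $m=3$, $P_1=\{x_1=x_2\}$ and $\ba=(1,1,\frac12)$. Then $\fs=1$, while the value under pessimistic tie-breaking is $0$. If actions $1$ and $2$ are sampled often, their counts are rarely equal. Playing action $3$ alone, however, preserves the follower's indifference in every sample and earns $\frac12$.
\end{example}

The indifferences that survive sampling are those that hold action by action on the leader's support.

\begin{definition}
For a response $j$ and nonempty $T\subseteq[m]$, let $\cK(j,T)$ be the set of $k$ for which $\bc_k$ is not identically zero on $T$. The \textbf{margin} of $(j,T)$ is
\[
\gamma(j,T):=\max_{u\in\Delta_T}\ \min_{k\in\cK(j,T)}s_k(u),
\]
where an empty minimum equals $1$. A maximizer $u$ is a \textbf{witness}. The pair is \textbf{robust} if its margin is positive. The \textbf{robust value} of the game is
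\[
\fo:=\max\{\ip{y}{\ba_j}:(j,T)\text{ is robust and }y\in P_j\cap\Delta_T\}.
\]
\end{definition}

A pure strategy and a best response to it always form a robust pair. If $P_j$ is full-dimensional, then $(j,[m])$ is robust. Hence the hypothesis of~\cite{MS19} implies $\fo=\fs$.

\begin{theorem}\label{thm:all}
The following hold in every game.
\begin{enumerate}
\item[(a)] Let $(j,T)$ be robust with margin $\gamma$ and witness $u$, and let $y\in P_j\cap\Delta_T$. For $N\ge1$, put
\[
\rho:=\sqrt{\frac{D+\log(1+N\gamma^2)}{N\gamma^2}},\qquad \delta:=\min\{1,\sqrt2\rho\}.
\]
Then $f_N((1-\delta)y+\delta u)\ge\ip{y}{\ba_j}-3\rho$.
\item[(b)] For all $N\ge1$, we have $f_N^*\le\fs+\sqrt{D/(2N)}$.
\item[(c)] We have $\lim_{N\to\infty}f_N^*=\fo$. The value $\fo$, and data $(j,T,y,u)$ attaining it, can be computed in polynomial time.
\end{enumerate}
\end{theorem}

Thus the Stackelberg payoff can be approached if and only if $\fo=\fs$. Neither finite-sample bound can be improved by more than a constant factor.

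\begin{theorem}\label{thm:minimax}
There is an absolute constant $c>0$ such that the following hold for all $m,n\ge3$, $N\ge1$ and $\gamma\in(0,\frac12]$.
\begin{enumerate}
\item[(a)] In some $m\times n$ game, the Stackelberg response $j$ has $\gamma(j,[m])=\gamma$, and $f_N^*\le\fs-c\min\{1,\rho\}$.
\item[(b)] In some constant-sum $m\times n$ game, $f_N^*\ge\fs+c\min\{1,\sqrt{D/N}\}$.
\end{enumerate}
\end{theorem}

\subsection{The exact rate of approach to Stackelberg performance}

In a particular game the loss can be much smaller than in the worst case, because the leader controls the variance of the follower's estimate as well as its mean.

\begin{example}\label{eg:chain}
Fix $r\ge1$. The leader has an action $0$ and actions $(i,+),(i,-)$ for $i\in[r]$. Write $y_0=x_0$ and $y_i=x_{i,+}+x_{i,-}$. Consider the acceptance game with $\ip{x}{\ba}=1-x_0$ and
\[
P_1=\{x:|x_{i,+}-x_{i,-}|\le y_{i-1}\text{ for all }i\in[r]\}.
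\]
The noise in the $i$th difference has size about $\sqrt{y_i/N}$, and $y_{i-1}$ must absorb it. Ignoring logarithms, this suggests $y_r\approx1$, $y_{r-1}\approx N^{-1/2}$, $y_{r-2}\approx N^{-3/4}$, and so on. Only $y_0$ is costly.
\end{example}

Call a game \textbf{strict} if each Stackelberg commitment $x$ has exactly one $j$ with $x\in P_j$ and $\ip{x}{\ba_j}=\fs$. The follower may have many best responses at $x$, and there may be many Stackelberg commitments. Every acceptance game with $\fs>0$ is strict.

If $j$ belongs to a robust pair, there is a largest set $T_j$ for which $(j,T_j)$ is robust (Lemma~\ref{lem:support}). Let $Q_j:=P_j\cap\Delta_{T_j}$. Let $\cJ$ be the set of such $j$ for which $g$ vanishes somewhere on $Q_j$, so that $\cJ\ne\emptyset$ exactly when $\fo=\fs$.

\begin{definition}
For $j\in\cJ$, put $F_0:=\{x\in Q_j:g(x)=0\}$. While $F_i\ne\emptyset$, put
\[
K_i:=\{k:s_k\equiv0\text{ on }F_i\},\qquad F_{i+1}:=\{x\in F_i:v_k(x)=0\text{ for all }k\in K_i\}.
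\]
Let $r_j$ be the first index with $F_{r_j}=\emptyset$, or $\infty$ if there is none. The \textbf{depth} of the game is $r:=\max_{j\in\cJ}r_j$. For small $\eps>0$, also define
\begin{equation}\label{eq:program}
\Psi_j(\eps):=\min\{g(x):x\in\Delta_{T_j},\ s_k(x)\ge\eps\sqrt{v_k(x)}\text{ for all }k\},\qquad \Psi:=\min_{j\in\cJ}\Psi_j .
\end{equation}
\end{definition}

Each $F_{i+1}$ is a face of $F_i$. The sequence therefore empties or stabilizes within $m$ steps, and $r$ can be computed in polynomial time by linear programming.

\begin{theorem}\label{thm:rates}
In a strict game, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\cJ=\emptyset$, and the loss tends to $\fs-\fo>0$.
\item[(b)] $r=\infty$, and $|\fs-f_N^*|\le e^{-cN}$ for some $c>0$ and all large $N$.
\item[(c)] $1\le r<\infty$. With $q:=2-2^{1-r}$, the limit $\kappa:=\lim_{\eps\downarrow0}\Psi(\eps)/\eps^q$ exists in $(0,\infty)$, and
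\[
\fs-f_N^*=(\kappa+o(1))\left(\frac{q\log N}{N}\right)^{1-2^{-r}}.
\]
\end{enumerate}
\end{theorem}

In Example~\ref{eg:chain}, the uniform distribution is interior to $P_1$, and induction gives $F_i=P_1\cap\{y_0=\dots=y_i=0\}$. That game has depth $r$, so every exponent $\frac12,\frac34,\frac78,\dots$ occurs.

The trichotomy is false without strictness, even if the loss is positive and every best-response region is full-dimensional.

\begin{example}\label{eg:loglog}
The leader picks $\xi\in\{\pm1\}^2$. The follower picks $\zeta\in\{\pm1\}^2$ and earns $\ip{\xi}{\zeta}$, with $(+,+)$ listed first. The leader earns $-\xi_2$ against $(+,+)$, earns $\xi_2-\xi_1$ against $(+,-)$, and earns $-4$ otherwise. (We omit the rescaling to $[0,1]$.) Appendix~\ref{app:loglog} shows that
\[
\fs-f_N^*=(1+o(1))\sqrt{\frac{\log\log N}{N}}.
\]
\end{example}

\subsection{The optimal commitment in almost every game}

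Call a game \textbf{regular} if two conditions hold. First, exactly one pair $(x^*,j)$ has $x^*\in P_j$ and $\ip{x^*}{\ba_j}=\fs$. Second, $x^*$ has at most $|S|$ best responses, where $S$ is its support. If $x^*$ is pure, then case (b) of Theorem~\ref{thm:rates} applies.

Suppose $x^*$ is mixed, and let $K$ be the set of its best responses other than $j$. We will see that there are unique multipliers $\lambda_k,\nu_i>0$, the dual solution of the Stackelberg linear program, such that
\begin{equation}\label{eq:dual}
g(x)=\sum_{k\in K}\lambda_ks_k(x)+\sum_{i\notin S}\nu_ix_i\qquad\text{for all }x\in\Delta.
\end{equation}
For $k\in K$ and large $N$, put
\[
\sigma_k:=\sigma_k(x^*),\qquad d_k:=\ip{x^*}{\ba_j-\ba_k},\qquad t_k:=\sqrt{\log\frac{Nd_k^2}{2\pi\lambda_k^2\sigma_k^2}}.
\]
Let $x_N^\sharp\in\Delta_S$ be the solution of the linear equations $s_k(x)=\sigma_kt_k/\sqrt N$ for $k\in K$.

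\begin{theorem}\label{thm:generic}
Lebesgue-almost every game is regular. For each regular game with mixed $x^*$, there is $c>0$ such that
\[
\fs-f_N^*=\sum_{k\in K}\left(\frac{\lambda_k\sigma_kt_k}{\sqrt N}+d_k\Pb(t_k)\right)+O(N^{-1/2-c}).
\]
In particular, the loss is asymptotic to $\big(\sum_k\lambda_k\sigma_k\big)\sqrt{\log N/N}$. Moreover, $f_N(x_N^\sharp)\ge f_N^*-O(N^{-1/2-c})$, and every maximizer of $f_N$ lies within $O(N^{-1/2-c})$ of $x_N^\sharp$.
\end{theorem}

So the leader should retreat $t_k\approx\sqrt{\log N}$ standard errors from each binding constraint.

\subsection{Hardness of approximating the maximum payoff}

Our guarantees become useful once $N$ is large relative to the game. No efficient algorithm can give a guarantee that is uniform over all games and all $N$.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,\frac12)$. Given a game and $N$ in unary, it is NP-hard to distinguish $f_N^*\ge1-\alpha$ from $f_N^*\le\alpha$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns $x$ with $f_N(x)\ge f_N^*-(1-\alpha)$. Both statements hold for strict games with a full-dimensional Stackelberg best-response region.
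\end{theorem}

\section{Worked examples}

In Example~2 of~\cite{MS19}, the leader plays her first action with probability $p$. She earns $p$ if its observed frequency is at most $\frac12$, and $-p$ otherwise. Theorem~\ref{thm:generic} is unaffected by rescaling payoffs, and here $\lambda\sigma=\frac12$ and $d=1$. The optimal commitment and the loss are therefore
\[
p_N^*=\frac12-\frac12\sqrt{\frac{\log(2N/\pi)}{N}}+O(N^{-1/2-c}),\qquad \fs-f_N^*\sim\frac12\sqrt{\frac{\log N}{N}}.
\]
Example~3 of~\cite{MS19} has $\lambda\sigma=d=\frac12$. The same formulas hold there with $N/(2\pi)$ in place of $2N/\pi$.

\section{Proof sketches}

This section is a guide to the full proofs in the appendix. For Theorem~\ref{thm:all}(c), we separate the actions whose expected counts diverge from those whose expected counts stay bounded. A response that is not robust on the first group requires a diverging linear statistic to land in a bounded window, which has vanishing probability.

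For Theorem~\ref{thm:rates}, strictness makes every wrong response near the optimum cost a constant. A loss of $N^{-q/2+o(1)}$ then forces the leader to stay about $\sqrt{q\log N}$ standard errors inside each constraint. This is the program~\eqref{eq:program}. Its value is governed by the faces $F_i$, each of which contributes one square root. In a regular game, simultaneous violations of two constraints are negligible, and the problem splits into one scalar problem per constraint.

Theorem~\ref{thm:hard} uses the coupon collector threshold. Linear inequalities can require that a block of actions be observed either completely or not at all. A budget on the counts then forces a choice between two blocks, which encodes a Boolean variable.

\section{Conclusions and Discussion}

We have determined the limiting payoff in every game, the optimal worst-case bounds, and the exact polynomial rates in strict games. Two questions remain open. We do not classify the exact rates of games that are not strict, and Example~\ref{eg:loglog} shows that further scales appear there. Also, when $\fo<\fs$, we give no rate at which $f_N^*$ approaches $\fo$ from above.

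\appendix
\section{Proofs}

Write $Z:=N\Xh$ for the vector of counts and $J:=j^*(\Xh)$ for the response. Sequences may be indexed by any infinite set of values of $N$. Besides textbook inequalities, we use two published estimates.

\begin{fact}[Cram\'er's estimate in uniform form~\cite{Fel43}]\label{fact:cramer}
There are absolute constants $c_0,C_0>0$ with the following property. Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with mean $0$, variance $\sigma^2>0$ and $|\xi_i|\le2$. If $t>0$ and $\omega:=(1+t^3)/(\sigma\sqrt N)\le c_0$, then
\[
\Big|\Pr\Big[\sum_i\xi_i>t\sigma\sqrt N\Big]\big/\,\Pb(t)-1\Big|\le C_0\,\omega .
\]
\end{fact}

Taking left limits in $t$ gives the same bound for the event with a weak inequality.

\begin{fact}[Reverse Chernoff bound~\cite{KY15}]\label{fact:reverse}
Let $Y\sim\mathrm{Bin}(R,p)$, where $p,\theta\in(0,\frac12]$ and $\theta^2pR\ge3$. Each of the events $Y\ge(1+\theta)pR$ and $Y\le(1-\theta)pR$ has probability at least $e^{-9\theta^2pR}$.
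\end{fact}

\subsection{Proof of Theorem~\ref{thm:all}}

\subsubsection{Finite-sample bounds}

\begin{lemma}\label{lem:compare}
For every $x$, we have $|f_N(x)-\EE f_\infty(\Xh)|\le\sqrt{D/(2N)}$.
\end{lemma}
\begin{proof}
The difference is $\EE\ip{x-\Xh}{\ba_J}$, which lies between $-\EE\max_j\ip{\Xh-x}{\ba_j}$ and $\EE\max_j\ip{x-\Xh}{\ba_j}$. Each maximum can only increase if we replace the $n$ columns by the $2^m$ vectors in $\{0,1\}^m$. By Hoeffding's lemma, every term is centered and sub-Gaussian with variance proxy $1/(4N)$. The expected maximum of $e^D$ such variables is at most $\sqrt{D/(2N)}$.
\end{proof}

Part (b) follows because $f_\infty\le\fs$.

For part (a), we may assume $\delta=\sqrt2\rho\le1$, since otherwise $3\rho>1$. Let $x=(1-\delta)y+\delta u$ and $M=N\gamma^2$. If $\Xh\notin P_j$, then $\ip{x-\Xh}{\bc_k}>\delta\gamma$ for some $k\in\cK(j,T)$. The same inequality then holds with some vector of $\{\pm1\}^m$ in place of $\bc_k$. Hoeffding's inequality and the smaller of the two union bounds give
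\[
\Pr[\Xh\notin P_j]\le e^{D-M\delta^2/2}=\frac1{1+M}\le\frac{\log(1+M)}{M}\le\rho^2 .
\]
We have $f_\infty(\Xh)\ge\ip{\Xh}{\ba_j}-\mathbb I[\Xh\notin P_j]$ and $\gamma\le1$. Lemma~\ref{lem:compare} therefore yields
\[
f_N(x)\ge\ip{y}{\ba_j}-\sqrt2\rho-\rho^2-\rho/\sqrt2\ge\ip{y}{\ba_j}-3\rho .
\]

\subsubsection{The limit}

If $(j,T)$ is not robust, the minimax theorem gives a probability vector $w$ on $\cK(j,T)$ such that
\begin{equation}\label{eq:cert}
\sum_l w_lc_{l,i}\le0\qquad\text{for all }i\in T.
\end{equation}

\begin{lemma}\label{lem:support}
For each $j$, either no pair $(j,T)$ is robust, or one robust pair $(j,T_j)$ has $T_j\supseteq T$ for all robust $(j,T)$. We can decide which, and find $T_j$, in polynomial time.
\end{lemma}
\begin{proof}
Start with $T=[m]$. If $(j,T)$ is not robust, find $w$ as in~\eqref{eq:cert} and choose $k$ with $w_k>0$. Suppose that $(j,T')$ is robust with witness $u$, and that $T'\subseteq T$. Every $s_l(u)$ is nonnegative, so~\eqref{eq:cert} forces $s_k(u)=0$. Hence $\bc_k$ vanishes on $T'$. We may thus replace $T$ by its proper subset $\{i\in T:c_{k,i}=0\}$, which still contains every such $T'$. Within $m$ rounds, $T$ is empty or $(j,T)$ is robust.
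\end{proof}

Maximizing $\ip{y}{\ba_j}$ over each $Q_j$ now computes $\fo$, and one more linear program finds a witness.

Say that a sequence $x_N$ has \emph{type} $(\bar x,T)$ if $x_N\to\bar x$, and $Nx_{N,i}$ tends to infinity for $i\in T$ and is bounded for $i\notin T$. In that case $\bar x\in\Delta_T$. Every sequence has a subsequence with a type.

\begin{lemma}\label{lem:thin}
If $x_N$ has type $(\bar x,T)$ and $(j,T)$ is not robust, then $\Pr_{x_N}[\Xh\in P_j]\to0$.
\end{lemma}
\begin{proof}
Take $w$ from~\eqref{eq:cert} and $k$ with $w_k>0$. On the event $\Xh\in P_j$,
\[
0\le w_k\ip{Z}{\bc_k}\le\sum_lw_l\ip{Z}{\bc_l}\le\sum_{i\notin T}Z_i .
\]
The right side has bounded mean, so it suffices to show that $|\ip{Z}{\bc_k}|\to\infty$ in probability. Passing to subsequences, we may assume that the variance $N\sigma_k(x_N)^2$ either diverges or stays bounded. In the first case, the Berry--Esseen theorem shows that every bounded interval has vanishing probability. In the second case, note that $Nv_k(x_N)\to\infty$ because $k\in\cK(j,T)$. Hence $Ns_k(x_N)^2\to\infty$, so the mean diverges in absolute value, and Chebyshev's inequality applies.
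\end{proof}

Part (a) gives $\liminf f_N^*\ge\fo$. Conversely, take maximizers $x_N$ of $f_N$, along a subsequence that attains $\limsup f_N^*$ and has a type $(\bar x,T)$. By the law of large numbers and Lemma~\ref{lem:thin}, $\Pr[J=j]\to0$ unless $\bar x\in P_j$ and $(j,T)$ is robust. Hence $\lim f_N(x_N)\le\min\{\fo,f_\infty(\bar x)\}$. This proves (c). \qed

\medskip
The same argument shows that \emph{if $\fo=\fs$, then every limit point of maximizers of $f_N$ is a Stackelberg commitment}. We use this below.

\subsection{Proof of Theorem~\ref{thm:minimax}}

Duplicating actions changes neither the values nor the margins, so it suffices to construct games of size at most $m\times n$. All constants in this subsection are absolute.

\subsubsection{The loss}

Let $d=\min\{m-1,\lfloor\log_2(n+1)\rfloor\}$, so that $d\ge2$ and $D\le2d$. Take the acceptance game on actions $0,1,\dots,d$ with $\ip{x}{\ba}=1-x_0$. It has one constraint for each nonempty proper subset $I\subset[d]$, given by $c_{I,0}=\gamma$ and $c_{I,i}=\frac12(|I|/d-\mathbb I[i\in I])$. Then
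\[
P_1=\Big\{z:\sum_{i=1}^d\Big|z_i-\frac{1-z_0}{d}\Big|\le4\gamma z_0\Big\},
\]
and $\fs=1$. The margin is exactly $\gamma$: action $0$ attains it, and $s_I(z)+s_{[d]\setminus I}(z)=2\gamma z_0$.

Fix $x$ and let $\ell=1-f_N(x)$, which is positive. We may assume that $\ell$ is below a small absolute constant. Both $x_0$ and $\Pr[\Xh\notin P_1]$ are at most $\ell$. By Markov's inequality, $\Pr[Z_0\le2\ell N]\ge\frac12$. So some value of $Z_0$, at most $2\ell N$, has conditional rejection probability at most $2\ell$. Condition on this value. Then $(Z_1,\dots,Z_d)$ is multinomial with $R\ge N/2$ trials and some probability vector $y$, and
\[
\Pr[W>w]\le2\ell,\qquad\text{where }W:=\sum_{i=1}^d|Z_i-R/d|\text{ and }w:=8\gamma\ell N .
\]
Since $W\le2R$ and $w\le8\ell R$, we get $\|y-\mathbf 1/d\|_1\le\EE W/R\le12\ell\le\frac14$. We now bound $w$ from below in two ways.

First, at least $d/2$ coordinates satisfy $|y_i-1/d|\le1/(2d)$. For each of these, $\tau^2:=\var Z_i\ge R/(8d)$, and the fourth central moment of $Z_i$ is at most $\tau^2+3\tau^4$. H\"older's inequality gives
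\[
2\,\EE|Z_i-R/d|\ge\EE|Z_i-\EE Z_i|\ge\frac{\tau^3}{\sqrt{\tau^2+3\tau^4}}\ge\tfrac12\min\{\tau^2,\tau\}.
\]
Hence $\EE W\ge c\min\{R,\sqrt{Rd}\}\ge c\sqrt R$. The Efron--Stein inequality gives $\var W\le2R$. By the Paley--Zygmund inequality, $\Pr[W>\EE W/2]$ is at least an absolute constant, which we may assume exceeds $2\ell$. Therefore
\begin{equation}\label{eq:w1}
w\ge c\min\{R,\sqrt{Rd}\}.
\end{equation}

Second, take $I\subset[d]$ of size $\lfloor d/2\rfloor$. After replacing $I$ by its complement if necessary, $p:=\sum_{i\in I}y_i$ lies in $[\frac15,\frac12]$. Let $t=\log(1/(4\ell))$, which we may assume is at least $27$. If $R\ge60$, apply Fact~\ref{fact:reverse} to $Y=\sum_{i\in I}Z_i$ with $\theta^2=\min\{\frac14,t/(9pR)\}$. Both tail events have probability at least $4\ell$. On one of them, $W\ge|Y-R|I|/d|\ge\theta pR$. Therefore
\begin{equation}\label{eq:w2}
w\ge c\min\{R,\sqrt{R\log(1/\ell)}\}.
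\end{equation}
If $R<60$, then~\eqref{eq:w2} follows from~\eqref{eq:w1}.

With $M=N\gamma^2$, the two bounds give
\[
\ell\ge c\min\Big\{1,\sqrt{(d+\log(1/\ell))/M}\Big\}.
\]
If $\ell\le(1+M)^{-1/4}$, this proves (a). Otherwise $\ell>(1+M)^{-1/4}\ge\sqrt{\log(1+M)/M}$, which together with the last display also proves (a).

\subsubsection{The gain}

Let $d=\min\{\lfloor m/2\rfloor,\lfloor\log_2n\rfloor,N\}$. The leader has actions $(i,\pm)$ for $i\in[d]$. The follower chooses $I\subseteq[d]$, the leader earns $\frac12+\frac12\sum_{i\in I}(x_{i,+}-x_{i,-})$, and the two payoffs sum to $1$. Then $\fs=\frac12$.

Commit to $x_{i,\pm}=(1\pm\theta)/(2d)$, where $\theta=\frac1{10}\sqrt{d/N}$. The follower includes $i$ in $I$ whenever $Z_{i,+}<Z_{i,-}$. If $\theta$ were $0$, this event would have probability at least $\frac14(1-e^{-N/d})>0.155$. Record for each sample only whether it is $(i,+)$, $(i,-)$ or neither. The KL divergence of this record from its law at $\theta=0$ is at most $N\theta^2/d=0.01$. By Pinsker's inequality, the event still has probability at least $0.08$. Hence $f_N(x)\ge\frac12+0.04\,\theta$, which proves (b). \qed

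\subsection{Proof of Theorem~\ref{thm:rates}}

Case (a) follows from Theorem~\ref{thm:all}(c), so assume $\cJ\ne\emptyset$. Constants may now depend on the game, and on the sequence under consideration.

\subsubsection{The deterministic program}

\begin{lemma}\label{lem:program}
If $j\in\cJ$ and $r_j<\infty$, then $\Psi_j(\eps)/\eps^{2-2^{1-r_j}}$ has a limit in $(0,\infty)$ as $\eps\downarrow0$.
\end{lemma}
\begin{proof}
Within this proof, write $r=r_j$ and $q=2-2^{1-r}$.

\emph{Lower bound.} Put $g_0=g$ and $g_{i+1}=g_i+\sum_{k\in K_i}v_k$. Each $g_i$ is affine and nonnegative on $Q_j$, with zero set $F_i$. Checking the vertices of $Q_j$ shows that $s_k\le Cg_i$ on $Q_j$ for all $k\in K_i$. A feasible point of~\eqref{eq:program} lies in $Q_j$, and so satisfies $v_k\le s_k^2/\eps^2\le Cg_i^2/\eps^2$ for these $k$. At such a point, the numbers $e_i:=1+g_i/\eps^2$ obey $e_{i+1}\le Ce_i^2$. Since $F_r=\emptyset$, we have $g_r\ge c$ on $Q_j$. Thus $c\eps^{-2}\le e_r\le Ce_0^{2^r}$, which gives $g_0\ge c\eps^q$ for small $\eps$.

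\emph{Upper bound.} Let $u_0$ be a witness for $(j,T_j)$. For $1\le i\le r$, let $u_i$ lie in the relative interior of $F_{i-1}$. For a large constant $L$ and $\eps\le1/L$, set
\[
w_i:=(L\eps)^{2-2^{1-r+i}}\quad(0\le i\le r),\qquad x:=\frac{\sum_iw_iu_i}{\sum_iw_i}.
\]
The weights increase to $w_r=1$, and $w_i=L\eps\sqrt{w_{i+1}}$. Also $g(x)\le w_0=(L\eps)^q$.

To check feasibility, take $k\in\cK(j,T_j)$; the other constraints read $0\ge0$. Let $i$ be the largest index with $s_k(u_i)>0$. If $i=r$, then $s_k(x)\ge c$, which suffices for small $\eps$. Otherwise $s_k$ vanishes at a relative interior point of $F_i$, so $k\in K_i$. Then $v_k$ vanishes on $F_{i+1}$, and hence at $u_l$ for all $l\ge i+2$. It follows that $v_k(x)\le Cw_{i+1}$ and $s_k(x)\ge cw_i=cL\eps\sqrt{w_{i+1}}$, with $c,C$ independent of $L$. So $x$ is feasible if $L$ is large.

\emph{Limit.} The function $\Psi_j(\eps)/\eps^q$ is semialgebraic, by the Tarski--Seidenberg theorem and the rationality of $q$. A semialgebraic function is monotone on some interval $(0,\eps_0)$~\cite{vdD98}. This one lies between positive constants, so it has a positive finite limit.
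\end{proof}

If $r<\infty$, taking the minimum over $j\in\cJ$ shows that $\kappa$ exists in $(0,\infty)$. We also need to repair points that are almost feasible.

\begin{lemma}\label{lem:repair}
Let $j\in\cJ$, and let $\eta\ge\eps^2$ be sufficiently small. Suppose $y\in\Delta_{T_j}$ satisfies $s_k(y)\ge\eps\sqrt{v_k(y)}-\eta$ for all $k$. Then some $x\in\Delta_{T_j}$ with $\|x-y\|_1\le C\eta$ satisfies $s_k(x)\ge\eps\sqrt{v_k(x)}+\eta$ for all $k\in\cK(j,T_j)$.
\end{lemma}
\begin{proof}
Let $\gamma$ and $u$ be the margin and a witness of $(j,T_j)$. Put $x=(1-\delta)y+\delta u$ with $\delta=L\eta\le1$. Then $\sqrt{v_k(x)}\le\sqrt{v_k(y)}+\sqrt\delta$ and $s_k(x)\ge\eps\sqrt{v_k(y)}-\eps\delta-\eta+\gamma\delta$. Hence
\[
s_k(x)-\eps\sqrt{v_k(x)}\ge\gamma\delta-\eta-2\eps\sqrt\delta\ge(\gamma L-1-2\sqrt L)\eta .
\]
This is at least $\eta$ when the constant $L$ is large.
\end{proof}

\subsubsection{The cost of a wrong response}

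\begin{lemma}\label{lem:local}
In a strict game, let $x_N$ converge to a Stackelberg commitment $\bar x$. Put $j=j^*(\bar x)$ and $p_N=\Pr_{x_N}[\Xh\notin P_j]$. There are $\mu,c>0$ such that, for large $N$,
\[
\max\{g(x_N),\mu p_N\}-e^{-cN}\le\fs-f_N(x_N)\le g(x_N)+p_N+e^{-cN}.
\]
\end{lemma}
\begin{proof}
By strictness, we can choose $\mu\in(0,\frac12]$ and a neighborhood $U$ of $\bar x$ with two properties. For each $k\ne j$, either $P_k\cap U=\emptyset$ or $\ip{z}{\ba_j-\ba_k}\ge2\mu$ for all $z\in U$. Also, $|g|\le\mu$ on $U$.

For large $N$ we have $x_N\in U$, and $\theta_N:=\Pr[\Xh\notin U]$ is exponentially small. When $\Xh\in U$, we have $J=j$ if and only if $\Xh\in P_j$. The identity
\begin{equation}\label{eq:identity}
\fs-f_N(x_N)=g(x_N)+\EE\ip{x_N}{\ba_j-\ba_J}
\end{equation}
then gives the upper bound, as well as the lower bound $g(x_N)+2\mu p_N-2\theta_N$. Finally, $g\ge0$ on $P_j$, so $g(x_N)=\EE g(\Xh)\ge-\mu p_N-\theta_N$. These two estimates give the stated lower bound.
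\end{proof}

\subsubsection{Infinite depth}

Suppose $r=\infty$. Then $F_i=F_{i+1}\ne\emptyset$ for some $j\in\cJ$ and some $i$. Commit to a relative interior point $x$ of $F_i$. For each $k$, either $s_k(x)>0$, or $v_k(x)=0$ and so $s_k(\Xh)=0$ almost surely. Hence $\Pr[\Xh\notin P_j]$ is exponentially small, and Lemma~\ref{lem:local} gives $f_N^*\ge\fs-e^{-cN}$.

If the matching upper bound failed, we would have $f_N^*-\fs\ge e^{-o(N)}$ along a subsequence. Along a further subsequence, maximizers would converge to a Stackelberg commitment. This contradicts Lemma~\ref{lem:local}, and proves case (b).

\subsubsection{Finite depth: achievability}

Let $r<\infty$ and $\eps=\sqrt{q\log N/N}$. Take $j$ and $y$ attaining $\Psi(\eps)$. Apply Lemma~\ref{lem:repair} with $\eta=\eps^2$ to obtain $x_N$. Bernstein's inequality gives
\[
\Pr\big[s_k(\Xh)<s_k(x_N)-\eps\sigma_k(x_N)-\eps^2\big]\le e^{-N\eps^2/2}=N^{-q/2}.
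\]
Thus $\Pr[\Xh\notin P_j]\le nN^{-q/2}=o(\eps^q)$. Also $g(x_N)\le\Psi(\eps)+C\eps^2=(\kappa+o(1))\eps^q$, because $q<2$. Along any subsequence on which $j$ is constant and $x_N$ converges, the limit is a Stackelberg commitment with response $j$. Lemma~\ref{lem:local} therefore yields
\begin{equation}\label{eq:achieve}
\fs-f_N^*\le(\kappa+o(1))\eps^q .
\end{equation}

\subsubsection{Finite depth: converse}

Take maximizers $x_N$, along a subsequence that attains $\liminf(\fs-f_N^*)/\eps^q$ and has a type $(\bar x,T)$. Then $\bar x$ is a Stackelberg commitment; let $j=j^*(\bar x)$. By Lemma~\ref{lem:local} and~\eqref{eq:achieve}, $p_N\le N^{-q/2+o(1)}$. Lemma~\ref{lem:thin} then shows that $(j,T)$ is robust. Hence $T\subseteq T_j$ and $j\in\cJ$.

Let $y_N$ be $x_N$ conditioned on $T$, so that $\|y_N-x_N\|_1=O(1/N)$. With probability $(1-O(1/N))^N\ge c$, all samples from $x_N$ lie in $T$. Conditionally on this event, they are i.i.d.\ from $y_N$. Therefore
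\begin{equation}\label{eq:small}
\Pr\nolimits_{y_N}[\Xh\notin P_j]\le N^{-q/2+o(1)} .
\end{equation}

Fix $q'\in(0,q)$, and put $t=\sqrt{q'\log N}$, $\eps'=t/(\sqrt N+t)$ and $\eta=(\log N)^3/N$. We claim that for large $N$ and every $k$,
\begin{equation}\label{eq:almost}
s_k\ge\eps'\sqrt{v_k}-\eta\qquad\text{at }y_N .
\end{equation}
We use $\sqrt{v_k}\le\sigma_k+|s_k|$, with all quantities evaluated at $y_N$.

If $\sigma_k\sqrt N\ge(\log N)^2$, then $s_k\ge t\sigma_k/\sqrt N$. Otherwise Fact~\ref{fact:cramer} would give $\Pr[s_k(\Xh)<0]\ge\frac12\Pb(t)=N^{-q'/2+o(1)}$, contradicting~\eqref{eq:small}. It follows that $\sqrt{v_k}\le s_k(\sqrt N/t+1)=s_k/\eps'$.

If $\sigma_k\sqrt N<(\log N)^2$, then Chebyshev's inequality and~\eqref{eq:small} give $s_k\ge-2\sigma_k/\sqrt N$. Hence
\[
s_k-\eps'\sqrt{v_k}\ge s_k-|s_k|-\eps'\sigma_k\ge-(4+t)\sigma_k/\sqrt N\ge-\eta .
\]
This proves~\eqref{eq:almost}.

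By Lemma~\ref{lem:repair}, some feasible point for $\Psi_j(\eps')$ lies within $O(\eta)$ of $x_N$. Lemma~\ref{lem:local} now gives
\[
\fs-f_N^*\ge\Psi(\eps')-O(\eta)=(\kappa+o(1))(q'\log N/N)^{q/2}.
\]
Letting $q'\uparrow q$ matches~\eqref{eq:achieve} and completes the proof. \qed

\subsection{Proof of the claim in Example~\ref{eg:loglog}}\label{app:loglog}

Let $\alpha,\beta$ be the means of $\xi_1,\xi_2$ under $x$. Let $p,p'$ be the probabilities that their respective empirical means are negative. We have $\fs=0$, attained exactly when $\beta=0\le\alpha$. The tie-breaking rule gives
\[
-f_N(x)=\beta(1-2p')+\alpha p'+\theta p\qquad\text{for some }\theta\in[2,6].
\]
Put $b_N=\sqrt{\log\log N/N}$. For $\alpha=\sqrt{\log N/N}$ and $\beta=b_N$, Hoeffding's inequality gives $-f_N(x)\le b_N+7/\sqrt N$.

Now consider maximizers. They satisfy $\beta\to0$ and $\liminf\alpha\ge0$. Hence $p\to0$, and the central limit theorem forces $\alpha>0$ for large $N$. Hoeffding's inequality gives $\beta(1-2p')\ge|\beta|(1-2e^{-N\beta^2/2})\ge|\beta|-2/\sqrt N$. Therefore
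\[
|\beta|+\alpha p'+2p\le-f_N^*+2/\sqrt N\le(1+o(1))b_N .
\]
By Fact~\ref{fact:cramer}, the bound $p=O(b_N)$ forces $\alpha\ge\frac12\sqrt{\log N/N}$. Thus $p'\le(\log N)^{-1/2+o(1)}$, and Fact~\ref{fact:cramer} forces $\beta\ge(1-o(1))b_N$. The last display now gives $-f_N^*\sim b_N$. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

\subsubsection{Regularity and local coordinates}

For almost every $B$, all square matrices $(b_{j,i}-b_{k,i})_{k\in K',\,i\in S'}$ with $j\notin K'$ are nonsingular. A strategy with support $S'$ then has at most $|S'|$ best responses. For each such $B$ and almost every $A$, the numbers $\ip{z}{\ba_j}$ are distinct over the finitely many pairs in which $z$ is a vertex of $P_j$. So almost every game is regular. (This is a standard argument; compare~\cite{vSZ10,BWN26}.)

In a regular game, $x^*$ is a vertex of $P_j$. Hence the restrictions to $S$ of $\mathbf 1$ and $(\bc_k)_{k\in K}$ span $\mathbb R^S$. There are at most $|S|$ of them, so they form a basis. The functions $(s_k)_{k\in K}$ and $(x_i)_{i\notin S}$ are therefore affine coordinates on $\Delta$ centered at $x^*$. In these coordinates, $P_j$ agrees with the nonnegative orthant near $x^*$. This gives~\eqref{eq:dual}, and uniqueness of $x^*$ makes all the multipliers positive.

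Uniqueness of the optimal pair gives $d_k>0$. Linear independence gives $\sigma_k>0$. It also shows that for distinct $k,l\in K$, the correlation $\varrho_{kl}$ of $c_{k,i}$ and $c_{l,i}$ under $i\sim x^*$ lies in $(-1,1)$. In particular, $x_N^\sharp$ is well defined for large $N$.

\subsubsection{Separating the constraints}

Put $\eps=\sqrt{\log N/N}$ and $h_k(\tau):=\lambda_k\sigma_k\tau/\sqrt N+d_k\Pb(\tau)$. Consider a sequence $x_N$ with
\begin{equation}\label{eq:window}
\|x_N-x^*\|_1=O(\eps),\qquad \tau_k:=\sqrt N s_k(x_N)/\sigma_k\ge(1-o(1))\sqrt{\log N}\quad(k\in K).
\end{equation}
We have $\sigma_k(x_N)=\sigma_k(1+O(\eps))$ and $\tau_k=O(\sqrt{\log N})$. By Fact~\ref{fact:cramer}, the event $s_k(\Xh)<0$ has probability
\[
\Pb(\tau_k)\big(1+O((\log N)^{3/2}/\sqrt N)\big)=\Pb(\tau_k)+O(N^{-1+o(1)}).
\]

For $k\ne l$, the statistic $s_k(\Xh)/\sigma_k+s_l(\Xh)/\sigma_l$ has mean at least $(2-o(1))\eps$. It is an average of $N$ bounded terms of variance $2+2\varrho_{kl}+o(1)$. Bernstein's inequality gives
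\[
\Pr[s_k(\Xh)\le0,\ s_l(\Xh)\le0]\le N^{-1/(1+\varrho_{kl})+o(1)},
\]
and $1/(1+\varrho_{kl})>\frac12$.

Discard these events, along with the exponentially unlikely event that $\Xh$ leaves a small fixed neighborhood of $x^*$. On what remains, $J=k$ if $s_k(\Xh)<0$, and $J=j$ if there is no such $k\in K$. Since $\ip{x_N}{\ba_j-\ba_k}=d_k+O(\eps)$, equations~\eqref{eq:dual} and~\eqref{eq:identity} give
\begin{equation}\label{eq:expand}
\fs-f_N(x_N)=\sum_{k\in K}h_k(\tau_k)+\sum_{i\notin S}\nu_ix_{N,i}+O(N^{-1/2-2c}),
\end{equation}
where $c>0$ depends only on the game.

\subsubsection{Putting the pieces together}

The sequence $x_N^\sharp$ satisfies~\eqref{eq:window} with $\tau_k=t_k$, so the loss is at most $O(\eps)$. Maximizers $x_N$ converge to $x^*$, and Lemma~\ref{lem:local} bounds both $p_N$ and $g(x_N)$ above by $O(\eps)$. By Fact~\ref{fact:cramer}, the bound on $p_N$ forces $\tau_k\ge(1-o(1))\sqrt{\log N}$. All terms in~\eqref{eq:dual} are then nonnegative, so $\|x_N-x^*\|_1=O(\eps)$. Thus~\eqref{eq:expand} also holds for maximizers.

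Finally,
\[
h_k'(\tau)=\frac{\lambda_k\sigma_k}{\sqrt N}\Big(1-e^{(t_k^2-\tau^2)/2}\Big).
\]
For $\tau\ge0$ and $t_k\ge2$, the factor in parentheses has the sign of $\tau-t_k$ and absolute value at least $1-e^{-|\tau-t_k|}$. Hence $h_k(\tau)-h_k(t_k)\ge c'N^{-1/2}\min\{1,(\tau-t_k)^2\}$ for some $c'>0$. Comparing~\eqref{eq:expand} at $x_N$ and at $x_N^\sharp$ proves both claims about payoffs. The comparison also gives $|\tau_k-t_k|=O(N^{-c})$ and $\sum_{i\notin S}x_{N,i}=O(N^{-1/2-2c})$. Therefore $\|x_N-x_N^\sharp\|_1=O(N^{-1/2-c})$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Take a 3-CNF formula with $V$ variables, where $V$ can be made large by padding. Put $G=V^8$, choose an integer $H$ with $|H-\frac14G\log G|\le1$, and set $N=5VH$. The leader has a block of $G$ actions for each of the $2V$ literals. Form the acceptance game with $\ba=\mathbf 1$ and the following constraints on the counts.
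\begin{enumerate}
\item[(i)] $Z_i\le NZ_{i'}$ whenever $i\ne i'$ lie in the same block.
\item[(ii)] The two blocks of each variable have total count at most $6H$.
\item[(iii)] The blocks of the literals in each clause have total count at least $1$.
\end{enumerate}
Constraint (i) says that each block is observed either completely or not at all. The game and $N$ have polynomial size. The vector $Z=N\mathbf 1/m$ satisfies every inequality strictly. So $P_1$ is full-dimensional, $\fs=1$, and the game is strict.

\emph{Completeness.} Given a satisfying assignment, commit to the uniform distribution on the blocks of its true literals. The probability that one of these $VG$ actions is missed is at most $VGe^{-5H/G}\le2/V$. By Chebyshev's inequality, (ii) fails with probability at most $5V/H\le1/V$. If neither event occurs, all constraints hold. Hence $f_N^*\ge1-3/V$.

\emph{Soundness.} Fix any commitment $x$. For each variable, call the block of larger mass \emph{heavy}, breaking ties arbitrarily. We show that if $f_N(x)>5/V$, then the heavy literals satisfy the formula.

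Condition on a given block having total count $s\le3H$. Let $\pi_1,\dots,\pi_G$ be the conditional distribution on the block, and let $Y$ count its unobserved actions. By convexity, for large $V$,
\[
\EE Y=\sum_i(1-\pi_i)^s\ge G(1-1/G)^{3H}\ge\tfrac12G^{1/4}=\tfrac12V^2 .
\]
Since $(1-\pi_i-\pi_{i'})^s\le(1-\pi_i)^s(1-\pi_{i'})^s$, we have $\var Y\le\EE Y$. Hence $\Pr[Y=0]\le2/V^2$. So the probability that some block is completely observed with count at most $3H$ is at most $4/V$.

Next, consider the event that some variable has more than $3H$ samples in its light block and none in its heavy block. Conditioning on the total count of each variable bounds its probability by $V2^{-3H}\le1/V$.

If $f_N(x)>5/V$, then some accepted sample avoids both of these events. In that sample, by (i), every observed block has count above $3H$. By (ii), the opposite block is then unobserved, so every observed block is heavy. By (iii), every clause contains a heavy literal.

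Thus $f_N^*\le5/V$ for an unsatisfiable formula. Taking $V>8/\alpha$ proves the first claim. For a satisfiable formula, any $x$ with $f_N(x)\ge f_N^*-(1-\alpha)$ has $f_N(x)\ge\alpha-3/V>5/V$, and its heavy literals give a satisfying assignment. This proves the second claim. \qed

\end{document}
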